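# An improved Duchet–Meyniel bound for odd dominating models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex graph with independence number $\alpha\ge 1$ contains an odd dominating $K_t$-model with
$$t\ \ge\ \frac{13n}{25\alpha-11}\ >\ 0.52\,\frac n\alpha .$$
The best previous constants were about $0.5134$ for ordinary clique minors, about $0.5108$ for dominating models, and $1/2$ for odd and odd dominating models. The proof is elementary and self-contained. Its main new step is a convexity argument that proves a one-parameter family of inequalities by a single induction.

## 1. Introduction

All graphs are finite and simple. A *$K_t$-model* in a graph $G$ is a sequence $(T_1,\dots,T_t)$ of vertex-disjoint subtrees with an edge of $G$ between every two of them.

- The model is *dominating* if, for all $i<j$, every vertex of $T_j$ has a neighbour in $T_i$.
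- The model is *odd* if its vertices can be 2-coloured so that every edge of every $T_i$ is bichromatic and every two of the trees are joined by a monochromatic edge.

Let $\operatorname{had}(G)$, $\operatorname{had}_{\rm d}(G)$, $\operatorname{had}_{\rm o}(G)$ and $\operatorname{had}_{\rm od}(G)$ be the largest $t$ for which $G$ has, respectively, an arbitrary, a dominating, an odd, and an odd dominating $K_t$-model. The last of these parameters is at most each of the other three.

### Previous results

Let $G$ have $n\ge1$ vertices and independence number $\alpha$. Duchet and Meyniel [3] proved that $\operatorname{had}(G)\ge n/(2\alpha-1)$. Kawarabayashi and Song [8] lowered the denominator to $2\alpha-2$ for $\alpha\ge3$. Balogh, Lenz and Wu [2] lowered it to $2\alpha-\Theta(\log\alpha)$, and remarked that their argument also gives odd minors.

Fox [5] was the first to improve the factor $2$. The best bound of this kind is due to Balogh and Kostochka [1], who proved that $\operatorname{had}(G)\ge n/((2-c)\alpha)$ with $c\approx0.052$.

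The bound $n/(2\alpha-1)$ was extended to odd models by Kawarabayashi and Song [9], and to dominating models by Illingworth and Wood [7]. Recently Kawarabayashi, Wood and Yip [10] proved
$$\operatorname{had}_{\rm od}(G)\ge \frac{n}{2\alpha-1}\qquad\text{and}\qquad \operatorname{had}_{\rm d}(G)>0.51075\,\frac n\alpha .$$
They point out that their proof of the second inequality does not extend to odd models.

### The new result

**Theorem 1.** *Every graph $G$ with $n\ge1$ vertices and independence number $\alpha$ satisfies*
$$\operatorname{had}_{\rm od}(G)\ \ge\ \frac{13n}{25\alpha-11}\ =\ \frac{n}{2\alpha-1-\frac{\alpha-2}{13}}\ >\ 0.52\,\frac n\alpha .$$

This improves the best known constant in front of $n/\alpha$ for all four parameters.

| Parameter | Previous constant | Theorem 1 |
|---|---|---|
| $\operatorname{had}$ | $\approx 0.5134$ [1] | $0.52$ |
| $\operatorname{had}_{\rm d}$ | $\approx 0.5108$ [10] | $0.52$ |
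| $\operatorname{had}_{\rm o}$ | $0.5$ [9, 2] | $0.52$ |
| $\operatorname{had}_{\rm od}$ | $0.5$ [10] | $0.52$ |

To our knowledge, this is the first constant-factor improvement of the Duchet–Meyniel bound for odd minors. The bound equals $n/(2\alpha-1)$ when $\alpha=2$ and is strictly larger for every $\alpha\ge3$. For ordinary and odd minors with small $\alpha$, the additive refinements in [2, 8] remain stronger.

We do not determine the optimal constant. For odd models it is at most $2/3$, by the construction of Kühn, Sauermann, Steiner and Wigderson [11].

### Method

The proofs in [1, 5, 10] use induced claws to find a set that is small compared with its independence number. They then turn this set into a connected dominating set. That last step loses a constant fraction of the saving, and it does not respect parity.

We avoid both problems. Section 3 proves an inequality about families of trees that need not be connected to one another. Section 4 interpolates between this inequality and the cost of joining the trees. At the worst value of the interpolation parameter, some optimal family either splits the graph into two smaller instances, or can be joined into one small dominating tree with the correct parity.

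## 2. Preliminaries

For $X\subseteq V(G)$, let $N[X]$ be the closed neighbourhood of $X$, and write $\alpha(X)=\alpha(G[X])$. We write $|G|$ for the number of vertices of $G$ and $\omega(G)$ for its clique number. A *claw* is an induced $K_{1,3}$.

A *coloured tree* in $G$ is a subtree $T$, not necessarily induced, together with a proper red/blue colouring of $T$ that has at least one red vertex. Let $R(T)$ be its set of red vertices. Then $V(T)\subseteq N[R(T)]$. The set $R(T)$ need not be independent in $G$.

Following [10], a *red-dominating $K_t$-model* is a sequence $(T_1,\dots,T_t)$ of vertex-disjoint coloured trees such that, for all $i<j$, every vertex of $T_j$ has a neighbour in $R(T_i)$. Let $r(G)$ be the largest $t$ for which $G$ has such a model, with $r(G)=0$ if $G$ has no vertices.

Such a model is dominating. It is also odd, because a red vertex of $T_j$ has a red neighbour in $T_i$. Hence
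$$r(G)\le\operatorname{had}_{\rm od}(G).$$
The parameter $r$ does not increase on passing to an induced subgraph. Moreover, every coloured tree $T$ in $G$ satisfies
$$r\big(G[\,N[R(T)]\setminus V(T)\,]\big)\le r(G)-1, \tag{1}$$
since $T$ can be placed in front of any red-dominating model in that subgraph.

The next three lemmas adapt known arguments to the parameter $r$. The first is due to Plummer, Stiebitz and Toft [12] for ordinary minors. The colouring used here appears in [10].

**Lemma 2.** *If $\alpha(G)\le2$, then $|G|+\omega(G)\le3r(G)$.*

*Proof.* Let $C$ be a maximum clique. Take a maximal family of vertex-disjoint induced three-vertex paths in $G-C$, and let $p$ be their number. The rest of $G-C$ has no induced three-vertex path, and $\alpha(G)\le 2$. So it consists of two cliques $A$ and $B$, possibly empty, with no edges between them.

Each vertex of $C$ is adjacent to all of $A$ or to all of $B$, since otherwise there is an independent set of size $3$. Thus $A\cup B\cup C$ is a union of two cliques, and so $|G|-3p\le2\omega(G)$.

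Colour the ends of each path red and its middle vertex blue. Every vertex outside a path is adjacent to one of its two ends. The $p$ paths, followed by the vertices of $C$ as red singletons, therefore form a red-dominating model. Hence
$$3r(G)\ge3p+3\omega(G)\ge|G|+\omega(G).\qquad\square$$

The next proof uses a counting argument of Fajtlowicz [4].

**Lemma 3.** *If $G$ is claw-free, then $|G|\le\frac32\alpha(G)\,r(G)$.*

*Proof.* Let $I$ be a maximum independent set. For $x\in I$, let
$$P_x=\{v\in V(G): N[v]\cap I=\{x\}\}.$$
This is a clique contained in $N[x]$, because two non-adjacent vertices of $P_x$ could replace $x$ in $I$. Since $G$ is claw-free, $\alpha(N[x])\le2$. So Lemma 2 gives $|N[x]|+|P_x|\le3r(G)$.

Every vertex lies in at least two of the sets $N[x]$ with $x\in I$, or else lies in both $N[x]$ and $P_x$ for some $x\in I$. Therefore
$$2|G|\le\sum_{x\in I}\big(|N[x]|+|P_x|\big)\le3\alpha(G)\,r(G).\qquad\square$$

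For integers $m\ge0$, define
$$f(m)=\max\{3m/2,\ 2m-2\}.$$
The function $f$ is non-decreasing. It also satisfies $f(a)+f(b)\le f(a+b)$, because $f(0)=0$ and $f(m)/m$ is non-decreasing for $m\ge1$.

The following is the Duchet–Meyniel argument started from a claw; compare [6, 8].

**Lemma 4.** *Every graph $G$ satisfies $|G|\le f(\alpha(G))\,r(G)$.*

*Proof.* We use induction on $|G|$. If $G$ is claw-free, apply Lemma 3. If $G$ is disconnected, apply induction to its components and use the superadditivity of $f$. So assume that $G$ is connected and contains a claw.

Consider the coloured trees $T$ such that $R(T)$ is independent and $|T|\le2|R(T)|-2$. A claw with red leaves is one such tree. Choose one with $|R(T)|$ maximum.

Suppose that $N[R(T)]\ne V(G)$. Then there is an edge $zy$ with $z\in N[R(T)]$ and $y\notin N[R(T)]$. The vertex $z$ is not red. If $z\notin V(T)$, attach it to a red neighbour and colour it blue. Now attach $y$ to $z$ as a red leaf. The resulting tree contradicts the choice of $T$.

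Thus $N[R(T)]=V(G)$. By (1) and induction applied to $G-V(T)$,
$$|G|\le 2\alpha(G)-2+f(\alpha(G))\,(r(G)-1)\le f(\alpha(G))\,r(G).\qquad\square$$

## 3. Packings of large weight

A *packing* in $G$ is a set $F$ of vertex-disjoint coloured trees such that no edge of $G$ joins red vertices of different trees. Define
$$R(F)=\bigcup_{T\in F}R(T),\qquad k(F)=\sum_{T\in F}\alpha(R(T)),\qquad s(F)=\sum_{T\in F}\big(|T|+1\big).$$
The *weight* of $F$ is
$$w(F)=\frac{25k(F)-11s(F)}2=\frac32\,k(F)+\frac{11}2\big(2k(F)-s(F)\big).$$
The quantity $2k-s$ is a coloured version of the potential introduced by Fox [5]. For a single tree $T$ we write $w(T)$ for $w(\{T\})$.

We use three immediate facts.

- **(P1)** $k(F)=\alpha(R(F))\le\alpha(G)$.
- **(P2)** A packing in an induced subgraph of $G$ is a packing in $G$, with the same values of $k$, $s$ and $w$.
- **(P3)** If $F$ is a packing in $G$ and $F'$ is a packing in $G-N[R(F)]$, then $F\cup F'$ is a packing in $G$. Each of $k$, $s$ and $w$ is additive over this union.

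Fact (P3) holds because every tree of $F$ lies inside $N[R(F)]$. Note also that a single red vertex has $k=1$, $s=2$ and $w=3/2$.

The next lemma is the local step of the proof. The idea of attaching a large independent set from the neighbourhood of a family of claws comes from [1, 5, 10]. Here we first grow a tree until every vertex it dominates has only a clique of undominated neighbours. This limits the neighbourhood of the attached set.

**Lemma 5.** *Every non-empty graph $G$ has a non-empty packing $F$ with*
$$|N[R(F)]|\le r(G)\,w(F).$$

*Proof.* Let $h=r(G)$. If $G$ is claw-free, let $F$ consist of the vertices of a maximum independent set, each as a red singleton. Then $w(F)=\frac32\alpha(G)$, and Lemma 3 gives the result. So assume that $G$ contains a claw.

Consider the coloured trees whose red set $K$ is independent in $G$ and whose blue set $B$ satisfies
$$|B|\ge1\qquad\text{and}\qquad |K|\ge2|B|+1 .$$
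A claw with red leaves is one such tree. Choose one, $T$, with $|K|$ maximum. Put
$$X=N[K]\setminus V(T),\qquad Y=V(G)\setminus N[K].$$
The choice of $T$ has two consequences.

**(a)** *No vertex of $B$ has a neighbour in $Y$.* Such a neighbour could be added to $T$ as a red leaf.

**(b)** *For every $u\in X$, the neighbours of $u$ in $Y$ form a clique. In particular, there are at most $h$ of them.* Suppose that $u$ has non-adjacent neighbours $y,y'\in Y$. Attach $u$ to a neighbour in $K$ and colour it blue, then attach $y$ and $y'$ to $u$ as red leaves. This adds one blue vertex and two red vertices, and the red set stays independent. That contradicts the choice of $T$.

Write $k=|K|\ge3$ and $s=|T|+1=k+|B|+1$. Then $2s\le3k+1$, and so
$$w(T)=\frac{25k-11s}2\ \ge\ \frac{17k-11}4\ \ge\ \max\Big\{10,\ \frac{3k-1}2\Big\}\ \ge\ \max\{10,\ |T|\}. \tag{2}$$
Let $m=\alpha(X)$. By (1) and Lemma 4,
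$$|N[K]|=|T|+|X|\le|T|+(h-1)f(m). \tag{3}$$
If $f(m)\le w(T)$, then (2) and (3) give $|N[K]|\le h\,w(T)$, and we take $F=\{T\}$.

Now suppose that $f(m)>w(T)$. Since $w(T)\ge10=f(6)$, we have
$$m\ge7\qquad\text{and}\qquad f(m)=2m-2>w(T)\ge|T|. \tag{4}$$
So (3) gives $|N[K]|\le(2m-2)h$.

Let $A\subseteq X$ be an independent set of size $m$. Form a coloured tree $T'$ by exchanging the two colours on $T$, and then attaching each vertex of $A$ as a red leaf to one of its neighbours in $K$. Then $R(T')=A\cup B$.

By (a) and (b), the set $N[R(T')]$ contains at most $mh$ vertices of $Y$. Hence
$$|N[R(T')]|\le|N[K]|+mh\le(3m-2)h .$$
Also $\alpha(R(T'))\ge m$ and $|T'|+1=s+m$, so
$$w(T')\ge\frac{25m-11(s+m)}2=7m-\frac{11s}2 .$$
Therefore $F=\{T'\}$ has the required property provided that
$$11s\le8m+4. \tag{5}$$

If $k=3$, then $s=5$, and (5) follows from $m\ge7$.

Suppose that $k\ge4$. By (4) we have $4m-4>25k-11s$. Both sides are integers, so $4m\ge25k-11s+5$, which gives
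$$8m+4\ge50k-22s+14 .$$
It thus suffices to check that $33s\le50k+14$. If $k=4$, then $s=6$, and this reads $198\le214$. If $k\ge5$, then
$$33s\le\frac{99k+33}2\le50k+14 .$$
This proves (5) and the lemma. $\square$

**Proposition 6.** *Every non-empty graph $G$ has a packing $F$ with $|G|\le r(G)\,w(F)$.*

*Proof.* We use induction on $|G|$. Let $F_0$ be the packing given by Lemma 5, and let $H=G-N[R(F_0)]$. If $H$ is empty, take $F=F_0$.

Otherwise, by induction, $H$ has a packing $F_1$ with $|H|\le r(H)\,w(F_1)$. In particular $w(F_1)>0$, so $|H|\le r(G)\,w(F_1)$. By (P3), the packing $F=F_0\cup F_1$ has the required property. $\square$

## 4. Interpolation

For a packing $F$ and $\lambda\in[0,1]$, let
$$v_\lambda(F)=(1-\lambda)\,s(F)+\lambda\,w(F).$$
For a non-empty graph $G$, define
$$\Psi_G(\lambda)=\Big(\max_F v_\lambda(F)\Big)-(1-\lambda)=\max_F\Big(s(F)-1+\lambda\big(w(F)-s(F)+1\big)\Big), \tag{6}$$
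where $F$ ranges over all packings in $G$. Thus $\Psi_G$ is the maximum of finitely many affine functions of $\lambda$.

A single red vertex shows that $\Psi_G(\lambda)\ge1$. By (P2), every non-empty induced subgraph $H$ of $G$ satisfies $\Psi_H(\lambda)\le\Psi_G(\lambda)$.

**Theorem 7.** *For every non-empty graph $G$ and every $\lambda\in[0,1]$,*
$$|G|\le r(G)\,\Psi_G(\lambda).$$

*Proof.* We use induction on $|G|$, proving the statement for all $\lambda$ simultaneously. Let $h=r(G)$. Fix $\lambda\in[0,1]$ at which the continuous function $\Psi_G$ attains its minimum. It suffices to prove the inequality for this $\lambda$. If $\lambda=1$, it follows from Proposition 6, so assume that $\lambda<1$.

Call a packing *optimal* if it attains the maximum in (6) at $\lambda$. Some optimal packing $F$ has non-negative slope, that is,
$$w(F)-s(F)+1\ge0 .$$
Indeed, there are only finitely many packings. If every optimal packing had negative slope, then $\Psi_G$ would be strictly smaller just to the right of $\lambda$, contrary to the choice of $\lambda$.

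Fix such an $F$. By (6),
$$s(F)-1\le\Psi_G(\lambda). \tag{7}$$
We also have
$$N[R(F)]=V(G). \tag{8}$$
Otherwise, by (P3), we could add a red singleton to $F$, which would increase $v_\lambda$ by $2(1-\lambda)+\frac32\lambda>0$.

Let $\Gamma$ be the graph whose vertices are the trees of $F$, in which distinct trees $T$ and $T'$ are adjacent when $N[R(T)]\cap N[R(T')]\ne\varnothing$. By (8), $\Gamma$ has at least one vertex.

**Case 1: $\Gamma$ is disconnected.**

Partition $F$ into non-empty sets $F_1$ and $F_2$ with no edge of $\Gamma$ between them. The sets $V_i=N[R(F_i)]$ are non-empty and disjoint, and by (8) they partition $V(G)$. Let $G_i=G[V_i]$.

Since $G_1=G-N[R(F_2)]$, fact (P3) shows that $F'\cup F_2$ is a packing in $G$ for every packing $F'$ in $G_1$. The optimality of $F$ then gives $v_\lambda(F')\le v_\lambda(F_1)$. The same argument applies to $G_2$, so
$$\Psi_{G_i}(\lambda)\le v_\lambda(F_i)-(1-\lambda)\qquad(i=1,2).$$
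By induction,
$$|G|=|G_1|+|G_2|\le h\big(\Psi_{G_1}(\lambda)+\Psi_{G_2}(\lambda)\big)\le h\big(v_\lambda(F)-2(1-\lambda)\big)\le h\,\Psi_G(\lambda).$$

**Case 2: $\Gamma$ is connected.**

Let $q$ be the number of trees in $F$, and take a spanning tree of $\Gamma$. For each of its $q-1$ edges $TT'$, choose a vertex
$$z\in N[R(T)]\cap N[R(T')].$$
By the definition of a packing, a red vertex of one tree does not lie in the closed neighbourhood of the red set of another tree. Hence $z\notin R(F)$. So $z$ is either a blue vertex of some tree of $F$ or lies in none of the trees. In both cases, $z$ has a neighbour in $R(T)$ and a neighbour in $R(T')$.

Start with the union of the trees of $F$. For each chosen $z$, add the edges from $z$ to these two red neighbours, adding $z$ as a blue vertex if it is not yet present. The same vertex may be chosen more than once.

The resulting subgraph of $G$ is connected, and each of its edges joins a red vertex to a blue vertex. A spanning tree $D$ of this subgraph is therefore a coloured tree with $R(D)=R(F)$. By (7),
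$$|D|\le\sum_{T\in F}|T|+q-1=s(F)-1\le\Psi_G(\lambda).$$

Let $H=G-V(D)$. By (1) and (8), we have $r(H)\le h-1$. If $H$ is non-empty, induction gives
$$|H|\le(h-1)\,\Psi_H(\lambda)\le(h-1)\,\Psi_G(\lambda).$$
The bound $|H|\le(h-1)\Psi_G(\lambda)$ also holds when $H$ is empty. Hence
$$|G|=|D|+|H|\le h\,\Psi_G(\lambda).\qquad\square$$

**Proof of Theorem 1.** Take $\lambda=2/13$. The terms involving $s$ cancel, so by (P1) every packing $F$ satisfies
$$v_{2/13}(F)=\frac{11}{13}\,s(F)+\frac{25k(F)-11s(F)}{13}=\frac{25}{13}\,k(F)\le\frac{25}{13}\,\alpha .$$
Thus $\Psi_G(2/13)\le(25\alpha-11)/13$. Theorem 7 now gives
$$\operatorname{had}_{\rm od}(G)\ \ge\ r(G)\ \ge\ \frac{13n}{25\alpha-11}.\qquad\square$$
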